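# The classification of exceptional MRD codes, and of scattered polynomials in prime extension degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every exceptional $\mathbb F_{q^n}$-linear MRD code is a generalized Gabidulin or twisted Gabidulin code, for all $q$ and all dimensions. This completes the classification of exceptional scattered polynomials. With no assumption of exceptionality or on the degree, we also classify the maximum scattered subspaces of $\mathbb F_{q^n}^2$ for every prime $n\ge5$ and every $q\ge 2n^4$.

## 1. Introduction

Let $F=\mathbb F_{q^n}$ and $K=\overline{\mathbb F}_q$, and let $\mathrm N$ be the norm of $F/\mathbb F_q$. A *code* is an $F$-space $C$ of $q$-polynomials over $F$ of $q$-degree less than $n$. Write $k=\dim C$, and let $d$ be the largest $q$-degree in $C$.

The code is *MRD* if each nonzero member has a kernel in $F$ of $\mathbb F_q$-dimension at most $k-1$. An MRD code is *exceptional* if it remains MRD over infinitely many extensions of $F$ [1]. The codes
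$$\mathcal G_{k,s}=\langle X,X^{q^s},\dots,X^{q^{s(k-1)}}\rangle,\qquad \mathcal H_{k,s}(\delta)=\langle X^{q^s},\dots,X^{q^{s(k-1)}},X+\delta X^{q^{sk}}\rangle$$
are MRD when $\gcd(s,n)=1$ and $\mathrm N(\delta)\ne(-1)^{nk}$ [10, 11]. Under these conditions we call them *standard*.

An $\mathbb F_q$-subspace $U\subset F^2$ is *scattered* if it meets each one-dimensional $F$-subspace in dimension at most one. A code $\langle f,g\rangle$ is MRD exactly when $\{(f(x),g(x)):x\in F\}$ is scattered of dimension $n$. A polynomial $f$ is *(exceptional) scattered of index $t$* if $\langle X^{q^t},f\rangle$ is an (exceptional) MRD code of dimension two.

**Previous results.**

- Exceptional scattered polynomials were treated for index at most $2$ by Bartoli–Zhou and Bartoli–Montanucci [2, 3], and for prime $d$ by Ferraguti–Micheli [4]. Bartoli–Giulietti–Zini [5] classified them for odd $d$, using the classification of transitive linear groups. The even case remained open.
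- For $k\ge3$, with restrictions on $q$, exceptional codes were classified when they are spanned by monomials [6] or contain $X$ [1]. Partial results for codes containing another monomial appear in [1, 7].
- Scattered linear sets of rank $n$ in $\mathrm{PG}(1,q^n)$ were classified for $q=2$, for $n\le4$ [8], and recently for $n=5$ by Longobardi–Pepe [9], completing work of Lia–Longobardi–Zanella.

**Theorem A.** *Let $k\ge2$ and $n\ge4d+5$. Then $C$ is MRD if and only if $C=C_0\circ h$, where $C_0$ is standard and $h$ is a $q$-polynomial permuting $F$.*

**Corollary.** *For all $q$, $n$ and $k\geq 2$, the exceptional MRD codes are exactly the codes $C_0\circ h$ of this form. In particular, normalize $f$ to have no term $X^{q^t}$ and to be separable if $t>0$. Then $f$ is exceptional scattered of index $t$ if and only if, up to a scalar and for some $s$ prime to $n$,*
$$(f,t)=(X^{q^s},0),\qquad (X,s),\qquad\text{or}\qquad (X+\delta X^{q^{2s}},s)\ \text{ with }\ \mathrm N(\delta)\neq1 .$$

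This settles both open problems of [1]. The next theorem has no hypothesis on the degree.

**Theorem B.** *Let $n\ge5$ be prime and $q\ge2n^4$. Every scattered subspace $U\subset F^2$ of dimension $n$ is $\mathrm{GL}_2(F)$-equivalent to*
$$\{(x,x^\sigma):x\in F\}\qquad\text{or}\qquad\{(x^\sigma,x+\delta x^{\sigma^2}):x\in F\},$$
*where $\sigma$ generates $\mathrm{Gal}(F/\mathbb F_q)$ and $\mathrm N(\delta)\ne1$.*

Thus every maximum scattered linear set of such a line $\mathrm{PG}(1,q^n)$ is of pseudoregulus or Lunardon–Polverino type. Duals of standard codes are equivalent to standard codes [10, 11], so every MRD code of dimension $2$ or $n-2$ is then equivalent to a standard one.

Some condition on $n$ is necessary, since other families exist for even $n$ [16]. Theorem B leaves composite $n$ and small $q$ open.

**Methods.** The Galois-theoretic viewpoint in Section 3 comes from [4]. The idea of splitting a determinant into linear forms, in Lemma 7, comes from Menichetti's work on semifields [15], none of whose results are used. We do not need the classification of finite simple groups. We use the following theorem, which is independent of it.

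**Cameron–Kantor** [12, Theorem I]. *If $r\ge3$ and $G\le\mathrm{GL}_r(Q)$ is $2$-transitive on projective points, then $G\ge \mathrm{SL}_r(Q)$, or $G$ is $A_7$ inside $\mathrm{SL}_4(2)$.*

## 2. Rational points

**Lemma 1.** *Let $H\in\mathbb F_N[X_1,\dots,X_m]$, $m\geq2$, be absolutely irreducible. Let $\Lambda$ be a possibly empty product of nonzero linear forms over $\mathbb F_N$, none proportional to $H$. Put $D=\deg (H\Lambda)$. If $N\ge2D^4$, then $H$ has a zero in $\mathbb F_N^m$ at which $\Lambda\ne0$.*

*Proof.* This is clear if $H$ is linear. Otherwise consider the $N^{3m-2}$ substitutions
$$X_1=X+\nu_1,\qquad X_i=\omega_iX+\eta_iY+\nu_i\quad(i\geq 2).$$
By Kaltofen's effective Bertini theorem [13, Corollary 3.2], at most $\frac32D^4N^{3m-3}$ of them destroy the absolute irreducibility of $H$. At most $DN^{3m-3}$ lower the degree of $H\Lambda$. So some substitution does neither.

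By Weil's bound, the resulting curve has at least $N-D^2\sqrt N-D-1>D^2$ rational points. By Bézout's theorem, at most $D^2$ of them lie on $\Lambda=0$. ∎

## 3. Proof of Theorem A

Sufficiency is known, so let $C$ be MRD. Write $C=C_0\circ h$, where $h$ is the greatest common right divisor of $C$ under composition.

Suppose $h$ had a nonzero root in $F$. Some nonzero member of $C$ would vanish at this root and at $k-1$ further independent elements, which is impossible. So $h$ permutes $F$ and $C_0$ is MRD.

We may therefore assume that $C$ is *primitive*: it has a separable member and no common nonzero root in $K$. Equivalently, $\sum u_i\circ f_i=X$ for a basis $f_1,\dots,f_k$ of $C$ and suitable linearized polynomials $u_i$.

Choose $Q=q^s$ maximal such that $C$ consists of $Q$-polynomials. Put $r=d/s$ and $\phi=(f_1,\dots,f_k)$.

### 3.1. The monodromy group

Let $K(t)=K(t_2,\dots,t_k)$, and let $L$ be the splitting field of the generic member $f_1+\sum_{i\geq 2} t_if_i$. Its roots form an $r$-dimensional $\mathbb F_Q$-space $V$. Put $G=\mathrm{Gal}(L/K(t))\le\mathrm{GL}(V)$.

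For $j\le k-1$, call $(x_1,\dots,x_j)\in V^j$ *free* if the vectors $\phi(x_i)$ are linearly independent over $L$. In that case $t$ lies in a linear space of dimension $k-1-j$ defined over $K(x_1,\dots,x_j)$. Comparing transcendence degrees shows that the $x_i$ are algebraically independent and that $t$ is generic in this space. Hence the free $j$-tuples form a single $G$-orbit. In particular, $G$ is transitive on $V\setminus0$.

Free $(k-1)$-tuples exist. Indeed, the member vanishing at $k-1$ independent indeterminates is generic, because these indeterminates are algebraic over its coefficients.

Let $\varphi$ be an automorphism of $L$ that fixes the $t_i$ and induces the $q^n$-power map on $K$. It acts semilinearly on $V$ and normalizes $G$.

**Lemma 2.** *Let $x_1,\dots,x_k\in V$ be $\mathbb F_Q$-independent, with $(x_1,\dots,x_{k-1})$ free. Then the $G$-orbit of $(x_1,\dots,x_k)$ is not $\varphi$-stable.*

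*Proof.* The locus of this tuple over $K$ is an irreducible hypersurface $H=0$. It is a component of $\Delta=\det(f_i(X_j))=0$ and is not an $\mathbb F_q$-hyperplane through the origin. If the orbit is stable, then $H$ is defined over $F$.

Let $\Lambda$ be the product of the $\mathbb F_q$-linear forms, taken up to scalars. Then $H\Lambda$ divides $\Delta$. Choosing a basis of $C$ with distinct degrees shows that $\deg\Delta<2q^d$.

Since $q^n\ge32q^{4d}$, Lemma 1 gives $k$ independent elements of $F$ at which $\Delta$ vanishes. Some nonzero member of $C$ kills them all, a contradiction. ∎

**Lemma 3.** *Let $C'\supseteq C$ be a $K$-space of $Q$-polynomials of dimension at least $3$. Suppose $x$ is transcendental over $K$, $y\neq 0$, and $f(y)=\lambda f(x)$ for all $f\in C'$. Then $y\in\mathbb F_Qx$.*

*Proof.* Eliminating $\lambda$ shows that $K(x,y)$ is a function field in one variable. Choose members $g_i^{Q^{m_i}}$ of $C'$ with $0=m_1<m_2<m_3$ and $g_i=X+\cdots$. Put $\lambda_i=g_i(y)/g_i(x)$, so that $\lambda_i^{Q^{m_i}}=\lambda$.

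Both $\lambda_1$ and $\lambda_2$ are $Q$-th powers in $K(x,y)$. Differentiating $g_i(y)=\lambda_ig_i(x)$ therefore gives
$$dy=\lambda_1dx=\lambda_2dx.$$
The differentials $dx,dy$ cannot both vanish. So $\lambda_2=\lambda_1=\lambda_2^{Q^{m_2}}$, and hence $\lambda\in K$.

Now $y=\sum u_i(\lambda f_i(x))$ is a linearized polynomial in $x$. Comparing degrees in $f_1(y)=\lambda f_1(x)$ gives $y=cx$ with $c\in K^*$. Then $c^{Q^i}=\lambda=c$ for every exponent $Q^i$ occurring in $C$. Maximality of $Q$ gives $c\in\mathbb F_Q$. ∎

**Lemma 4.** *Let $k=2$. If the $G$-conjugates of a subspace $R$ partition $V\setminus0$, then $\dim R\in\{1,r\}$.*

*Proof.* Write the generic member as $f-tg$, and fix $x\in R\setminus0$. The fixed field of $G_x$ is $K(x)$, and $G_x\le G_R$. By Lüroth's theorem, the fixed field of $G_R$ is $K(u)$, where $u=a(x)/b(x)$ for coprime polynomials $a,b$.

The roots of $a(X)-ub(X)$ form the orbit $G_Rx=R\setminus0$. Hence $C_1=\langle Xa,Xb\rangle$ is a pencil of $Q$-polynomials of $Q$-degree $\dim R$.

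Let $y\in R\setminus0$. Differentiating $f(y)=tg(y)$ gives $c\,dy=g(y)\,dt$. Here $c=f'-tg'\neq0$ does not depend on $y$, and $dt\ne0$. Therefore
$$dy/dx=g(y)/g(x)=f(y)/f(x).$$
The same computation applies to $C_1$. If $\dim R<r$, then $C$ and $C_1$ span a space of dimension at least $3$, and Lemma 3 gives $y\in\mathbb F_Qx$. ∎

**Lemma 5.** *Let $k=2$, and let a nonzero member of $C$ have lowest exponent $Q^m$ and highest exponent $Q^e$. There are subspaces $Z\subseteq W\subseteq V$ of dimensions $m,e$ and groups $P\trianglelefteq I\le G$ such that:*

1. *the $I$-orbits on $V\setminus0$ are $Z\setminus0$, the cosets of $Z$ in $W\setminus Z$, and $V\setminus W$, omitting empty sets;*
2. *$P$ fixes $Z$ pointwise, and its other orbits are the cosets of $Z$ in $W\setminus Z$ and the cosets of $W$ in $V\setminus W$.*

*Proof.* Choose a place of $L$ over the given member. Let $I$ be its inertia group and $P$ its wild inertia group. Let $W$ consist of the roots with finite residue, and $Z$ of those with residue zero. Reducing the polynomial gives their dimensions.

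The $I$-orbits correspond to the places of the rational field $K(x)$ over this member. So they are the fibres of the residue map, which is (1).

The group $P$ is the normal Sylow $p$-subgroup of $I$, where $p=\operatorname{char}K$. So the size of a $P$-orbit is the $p$-part of the size of the $I$-orbit containing it. It follows that $P$ acts trivially on $Z$ and on $V/W$, and (2) follows by comparing sizes. ∎

**Proposition 6.** *If $r\ge k$, then one of the following holds:*

- (a) *$G\ge\mathrm{SL}(V)$;*
- (b) *$G=A_7<\mathrm{GL}_4(2)$;*
- (c) *$k=2$, and for $y\ne0$ the group $G_y$ has an orbit on $V$ of size greater than $1$ that is the only orbit of its size.*

*Proof.* If $k\ge3$, Lemma 3 shows that every independent pair is free. So $G$ is $2$-transitive on points, and Cameron–Kantor applies.

Let $k=2$. Given $y\ne0$, call a subspace $M$ *saturated* if $v+M\subseteq G_yv$ for every $v\notin M$. Sums of saturated subspaces are saturated. We use two criteria.

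(i) *If a saturated $G_y$-invariant subspace $M$ contains an orbit $O$ with $|O|\ge\max(2,|M|/2)$, then (c) holds.* Indeed, the other orbits inside $M$ are smaller than $O$, and those outside $M$ are larger.

(ii) *If there is a $G_y$-invariant family of at least two saturated subspaces of equal dimension, then (c) holds.* Let $M$ be their sum. A minimal spanning subfamily gives $M=M_1+M_2$ with $M_1,M_2$ saturated and incomparable. Fix $u_1\in M_1\setminus M_2$ and $u_2\in M_2\setminus M_1$. If $v_1+v_2\notin M_1$, with $v_i\in M_i$, then $v_1+v_2$, $u_1+v_2$ and $u_1+u_2$ lie in one orbit. By symmetry, all of $M\setminus(M_1\cap M_2)$ lies in that orbit, so (i) applies.

Suppose some member has $2\le m<r$. By Lemma 4, some $y\ne0$ lies in two conjugates of $Z$. All conjugates of $Z$ containing $y$ are saturated, by Lemma 5, so (ii) applies.

We may thus assume $m\in\{0,1,r\}$ for every member. Choose a member with $e<r$. There are three cases.

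*Case $e=0$.* Then $X\in C$. An inseparable member has $Q$-degree $r$, and it is not a monomial, by maximality of $Q$. For that member, $\dim Z=1$ and $W=V$.

Its group $P$ consists of maps $1+\alpha$ with $\alpha\in\mathrm{Hom}(V/Z,Z)$. Conjugation by $I$ shows that these $\alpha$ form an $\mathbb F_Q$-space. They have no common kernel in $V/Z$, so every $\alpha$ occurs. By transitivity, $G$ contains all transvections, giving (a).

*Case $m=0<e$.* Take $y\in W\setminus0$. Then $I\le G_y$ is transitive on $V\setminus W$, and (i) applies with $M=V$.

*Case $m=1$.* If $e=1$, then $G$ is $2$-transitive on points. For $r\ge3$, use Cameron–Kantor. For $r=2$, the group $P$ contains all transvections with centre $Z$, giving (a).

Now let $e\ge2$. For $y\neq 0$, the subspaces $gW$ with $g\in G$ and $y\in gZ$ are saturated. By (ii), we may assume there is only one of them, say $W_y$.

By Lemma 4, some $x\in W\setminus0$ has $W_x\ne W$. Then $x\notin Z$, so $I_x$ has index $Q$ in $I$. For $v\in W_x\setminus W$ we get
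$$|G_xv|\ge(Q^r-Q^e)/Q\ge|W_x|/2 ,$$
and (i) applies. ∎

### 3.2. Conclusion

If $r=k-1$, then $C=\mathcal G_{k,s}$. Suppose $r\ge k$.

In case (c), some orbit of independent pairs is determined by its size, so it is $\varphi$-stable. In case (b), $A_7$ is its own normalizer in $\mathrm{GL}_4(2)\cong A_8$, so every orbit is stable. Both contradict Lemma 2.

Hence $G\ge\mathrm{SL}(V)$, and all independent $(k-1)$-tuples are free. By Lemma 2, $G$ is not transitive on independent $k$-tuples. Thus $r=k$ and $G\ne\mathrm{GL}(V)$.

Let $a_0,a_k$ be the extreme coefficients of the generic member. The Moore determinant $\mu=\det(x_j^{Q^{i-1}})$ of a basis of $V$ satisfies
$$g\mu=\det(g)\,\mu\quad(g\in G),\qquad \mu^{Q-1}=(-1)^ka_0/a_k .$$
If the ratio of linear forms $a_0/a_k$ were nonconstant, $\mu$ would have degree $Q-1$ over $K(t)$, giving $G=\mathrm{GL}(V)$. So $a_k=\delta a_0$ for some $\delta\in F^*$, and $C=\mathcal H_{k,s}(\delta)$.

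In both families $l=\gcd(s,n)$ equals $1$. Otherwise a member vanishing on $k-1$ elements independent over $\mathbb F_{q^l}$ would have a kernel of dimension at least $2(k-1)\ge k$.

Finally, suppose $\mathrm N(\delta)=(-1)^{nk}$. By Hilbert's Theorem 90, $(-1)^k/\delta=\mu_0^{Q-1}$ for some $\mu_0\in F$. The bases with Moore determinant $\mu_0$ then form a stable orbit, contradicting Lemma 2. This proves Theorem A. ∎

*Proof of the Corollary.* Write an exceptional code as $C_0\circ h$ over $F$, with $C_0$ primitive. Apply the proof above over a large extension $\mathbb F_{q^{nm}}$ where the code is MRD. The resulting conditions on $s,\delta,h$ imply the same conditions over $F$.

Conversely, let $h$ split over $\mathbb F_{q^{ne}}$. The conditions then persist over $\mathbb F_{q^{nm}}$ whenever $m\equiv1\pmod{2se(q-1)}$.

For the last assertion, the normalized code $\langle X^{q^t},f\rangle$ is primitive, so it equals $C_0$. ∎

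## 4. Proof of Theorem B

### 4.1. A determinant and a connectivity function

Let $\sigma$ generate $\mathrm{Gal}(F/\mathbb F_q)$, and extend it to $K$. The map $u\mapsto(u^{\sigma^j})_j$ identifies $F^2\otimes_{\mathbb F_q}K$ with
$$\mathcal V=\bigoplus_{j\in\mathbb Z/n}V_j,\qquad V_j=K^2.$$
Put $E=U\otimes K$, and let $E^\perp\subset\bigoplus V_j^*$ be its annihilator. The semilinear shift $\Phi(x)_j=x_{j-1}^\sigma$ preserves both.

A vector $\lambda\in K^n=F\otimes K$ acts on $\mathcal V$ coordinatewise. Define
$$B(\lambda):E\to\mathcal V/E,\qquad x\mapsto\lambda x .$$

**Lemma 7.** *For a suitable $\sigma$, we have $\det B(\lambda)=c\prod_j(\lambda_j-\lambda_{j+1})$ with $c\ne0$.*

*Proof.* The determinant is a form of degree $n$ on $F/\mathbb F_q$, defined over $\mathbb F_q$. It has degree at most $2$ in each $\lambda_j$, because $\dim V_j=2$.

Since $U$ is scattered, this form has no nontrivial rational zero. By Lemma 1, applied after dehomogenizing, no absolutely irreducible factor is defined over $\mathbb F_q$.

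Take such a factor $H$. Galois conjugation shifts its vector of partial degrees cyclically. Suppose this vector is constant. Then $H$ has exactly two conjugates, and their product is the determinant up to a scalar. This is impossible because $n$ is odd.

So the vector is not constant. Since $n$ is prime, $H$ has at least $n$ conjugates. Hence $H$ is linear and involves at most two variables. It vanishes at $(1,\dots,1)$, so it is proportional to some $\lambda_i-\lambda_j$. Replace $\sigma$ by $\sigma^{j-i}$. ∎

The corank of a matrix is at most the multiplicity of its determinant. Hence
$$\dim\ker B(\lambda)\le|I(\lambda)|,\qquad\text{where } I(\lambda)=\{j:\lambda_j=\lambda_{j+1}\}.\tag{1}$$
By transposition, the same bound holds for $\{z\in E^\perp:\lambda z\in E^\perp\}$.

For $A\subseteq\mathbb Z/n$, let $E(A)$ consist of the vectors of $E$ supported in $A$. Let $\pi_A$ be the projection to the coordinates in $A$. Put
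$$\kappa(A)=\dim\pi_A(E)-|A|=|A^c|-\dim E(A^c).$$
This function is submodular and shift-invariant. The corresponding function for $E^\perp$ is $\kappa^*(A)=\kappa(A^c)$.

For a proper nonempty set $A$, let $c(A)$ be the number of maximal cyclic intervals in $A$. Apply (1) with $\lambda$ zero on $A^c$ and general on $A$. This gives
$$\kappa(A)\geq c(A),\qquad\kappa^*(A)\ge c(A).\tag{2}$$

On intervals, $\kappa$ is a concave function of the length, with increments in $\{1,0,-1\}$. It vanishes at lengths $0$ and $n$. So there is an integer $w$ with $1\le w<n/2$ such that
$$\kappa(A)=\kappa^*(A)=\min(|A|,\,w,\,n-|A|)\quad\text{for every interval }A.\tag{3}$$

### 4.2. The case $w\le2$

Let $v\in E$ have coordinates in $F$, and put $A_i=(\Phi^iv)_0$. For $\xi\in F$, the vector $\sum_i\Phi^i(\xi v)$ is fixed by $\Phi$. Hence
$$u(\xi)=\sum_{i=0}^{n-1}\xi^{\sigma^i}A_i\in U.$$
By (3), we can take $v\neq0$ supported on $\{-w,\dots,0\}$. Then $u$ has $\sigma$-degree at most $2$, so its image has dimension at least $n-2$. As $U$ is scattered, the $A_i$ span $F^2$. For $w=1$, this gives the first form in Theorem B.

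Let $w=2$. Let $v^i$ and $z^i$ span the subspaces of $E$ and $E^\perp$ supported on $\{i-1,i,i+1\}$. Their end coordinates are nonzero. For $T=\{2,\dots,n-1\}$, the vectors with $3\le i\le n-2$ form bases of $E(T)$ and $E^\perp(T)$.

Take $\nu\in(K^*)^T$. Put $\lambda=\nu^{-1}$ on $T$ and $\lambda_0=\lambda_1=0$. By Lemma 7, there is $x\ne0$ in $\ker B(\lambda)$. Then $\lambda x\in E(T)$, and $\lambda x\neq0$ since $E(\{0,1\})=0$. Also $\langle z,\nu\lambda x\rangle=\langle z,x\rangle=0$ for all $z\in E^\perp(T)$. Hence
$$\det\big(\langle z^i,\nu v^l\rangle\big)_{3\le i,l\le n-2}=0\quad\text{identically in }\nu .$$

Put $m_i=\nu_i-\nu_{i+1}$; these are independent variables. Since $\langle z^i,v^l\rangle=0$, the matrix is tridiagonal. Its entries in positions $(i,i+1)$ and $(i+1,i)$ are multiples of $m_i$. Its diagonal entries have the form $\gamma_im_{i-1}+\gamma_i'm_i$, where $\gamma_i=\langle z^i_{i-1},v^i_{i-1}\rangle$.

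The coefficient of $m_2\cdots m_{n-3}$ in the determinant is $\prod\gamma_i$. So $\gamma_{j+1}=0$ for some $j$, meaning that $z^{j+1}_j$ kills $v_j^{j+1}$. It also kills $v_j^{j-1}$, because the supports of $z^{j+1}$ and $v^{j-1}$ meet only at $j$. Thus $v_j^{j+1}$ and $v_j^{j-1}$ are proportional.

Shifting, we find $A_2=\delta A_0$ for some $\delta\in F$. Therefore
$$u(\xi)=\xi^\sigma A_1+(\xi+\delta\xi^{\sigma^2})A_0,$$
which is the second form in Theorem B.

Suppose $\mathrm N(\delta)=1$. Since $\sigma^2$ generates the Galois group, Hilbert's Theorem 90 lets us rescale to $\delta=1$. Then $U$ is equivalent to the graph of the self-adjoint map $f(x)=x^\sigma+x^{\sigma^{-1}}$. For every $\lambda\in F$, the form $\mathrm{Tr}\big(x(f(\lambda y)-\lambda f(y))\big)$ is alternating in odd dimension, hence degenerate. This contradicts scatteredness.

### 4.3. The case $w\ge3$ is impossible

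Assume $w\ge3$, so that $n\ge7$. We construct a matroid of rank four on $\mathbb Z/n$, and obtain incompatible bounds on its number of bases.

We work over a large algebraically closed extension $\Omega$ of $K$. Transcendence degrees are over $K$ unless indicated.

If $A$ is the zero set of a nonzero vector of $E$, then $\kappa(A)<n-|A|$. So (2) and (3) give
$$\kappa(A)\ge\min(|A|,2),\qquad\text{and}\quad\kappa(A)\ge3\ \text{ if $A$ is an interval with }|A|\ge3.\tag{4}$$
The same holds for $E^\perp$ and $\kappa^*$.

**Step 1: a generic configuration.** Let $\mathcal D\subset\mathbb P(E)$ consist of the points $[x]$ such that $\lambda x\in E$ for some nonconstant $\lambda$. It is defined by the maximal minors of an $n\times(n-1)$ matrix of linear forms.

Consider such pairs $([x],[\lambda])$, with $\lambda$ taken modulo constant vectors and scaling. By (1), those with $I(\lambda)=I$ form a set of dimension at most
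$$(n-2-|I|)+(|I|-1)=n-3.\tag{5}$$
So $\mathcal D$ has the expected codimension two. It is therefore Cohen–Macaulay, hence equidimensional and, by Hartshorne's theorem, connected in codimension one [14, Chapter 18].

The set $\mathcal D$ contains the $n$ linear spaces $\{x_j=0\}$. These have dimension $n-3$ and meet pairwise in dimension $n-5$. So $\mathcal D$ has another component. Let $[x]$ be its generic point. Then all $x_j\ne0$.

Put $t_j=\langle x_j\rangle\in\mathbb P(V_j)$, and define
$$L=\{y\in E:y_j\in t_j\ \forall j\},\qquad L'=\{z\in E^\perp:z_j(t_j)=0\ \forall j\}.$$
These spaces have equal dimension. Since $[x]$ has transcendence degree $n-3$, equality holds in (5), which forces the following:

- $L=\langle x,\lambda x\rangle$ has dimension two.
- With $I=I(\lambda)\neq\emptyset$, the point $[\lambda]$ is generic in $H_I=\{\lambda_j=\lambda_{j+1}\text{ for }j\in I\}$. In particular, the level sets of $\lambda$ are intervals.
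- $B$ has corank at least $|I|$ throughout $H_I$.

Moreover, $\operatorname{trdeg}t=n-4$. It is at least $n-4$ because $[x]$ lies on the line $\mathbb P(L)$. It is at most $n-4$ because a generic point of this line lies in $\mathcal D$ and determines $t$.

**Step 2: the matroid.** Take the dual of the algebraic matroid of the $t_j$. It has rank $4$, and its rank function $\rho$ satisfies
$$\operatorname{trdeg}t_{A^c}=|A^c|-4+\rho(A).\tag{6}$$

Suppose $y\in L\setminus0$ has zero set $A$. Then $[y]\in\mathbb P(E(A^c))$ determines $t_{A^c}$, so $\operatorname{trdeg}t_{A^c}\le|A^c|-\kappa(A)-1$. Hence
$$\rho(A)+\kappa(A)\le3.\tag{7}$$
The same holds for zero sets of vectors in $L'$, with $\kappa^*$ in place of $\kappa$.

Let $a_j$ and $b_j$ be the $j$-th coordinate functionals on $L$ and $L'$, defined up to scalars. Then
$$\rho(A)\ge\dim\langle a_j\otimes b_j:j\in A\rangle.\tag{8}$$
To see this, consider the locus of $t$ over $K(t_{A^c})$, which has dimension $|A|-\rho(A)$. Along this locus, the map $E\to\bigoplus V_j/t_j$ has corank at least two. At $t$, its kernel is $L$ and its cokernel is dual to $L'$. So tangent vectors to the locus at $t$ satisfy $\sum_{j\in A}\dot t_j\,a_j\otimes b_j=0$, which gives (8).

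Put $S=\{j:b_j=0\}$. By (8), no site outside $S$ is a loop.

Let $i,j\notin S$ be distinct. If $a_i\parallel a_j$ or $b_i\parallel b_j$, then a nonzero vector of $L$ or $L'$ vanishes at both sites. By (4) and (7), $\rho(\{i,j\})\le1$. By (8), both proportionalities then hold. This relation divides $S^c$ into *classes*, with the following properties.

- *Each class is a single site or a pair of adjacent sites.* The level set of $\lambda$ containing it is an interval, is a zero set, and has positive rank. By (4) and (7), this level set has size at most two.
- *Any three sites in distinct classes are independent.* This follows from (8), since three points of the quadric $\mathbb P^1\times\mathbb P^1$ are collinear only along a ruling.
- *Some class is a pair.* Write $L'=\langle z,\lambda'z\rangle$, with $z$ nonzero outside $S$ and $\lambda'$ general on $S$. Then apply the transposed form of (1).

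**Step 3: $S$ is empty.** Suppose not. For each class $J$, the set $S\cup J$ is the zero set of a vector of $L'$, and it has at least two elements. By (4) and (7),
$$\rho(S\cup J)=1,\qquad\kappa^*(S\cup J)=2.$$
Since the total rank is four, $\rho(S)=0$ and there are at least four classes. Fix a class $J_0$ that is a pair.

*Suppose $|S|\ge2$.* By (2) and (4), $c(S\cup J)=2$ for every class $J$. We cannot have $c(S)=1$, since some class is adjacent to $S$. If $c(S)\ge3$, then $c(S)=3$ and each class fills a gap of $S$, leaving only three classes. So $c(S)=2$, and each gap consists of exactly two classes.

Let $J_1,J_2$ form the gap not containing $J_0$. Then $S\cup J_1\cup J_2$ is an interval, and both it and its complement have at least three elements. Submodularity gives
$$\kappa^*(S\cup J_1\cup J_2)\le2+2-\kappa^*(S)\le2,$$
contradicting (3).

*Suppose $|S|=1$, say $S=\{0\}$.* Take $y\in L$ with zero set exactly $J_0$. Since $\rho(\{0\})=0$, the coordinate $t_0$ is transcendental over the others. An automorphism of $\Omega/K$ that moves $t_0$ and fixes the other $t_j$ sends $y$ to a vector $y'$, with $y_0$ and $y_0'$ independent.

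Choose $j\ne0$ adjacent to $J_0$. Some nonzero combination of $y$ and $y'$ vanishes at $j$. Its zero set $A$ contains $J_0\cup\{j\}$ but not $0$. This combination determines $t_i$ for all $i\in A^c\setminus\{0\}$, so (6) gives
$$\rho(A)+\kappa(A)\le4.$$
By (4), $\rho(A)\le2$, so $A$ meets only $J_0$ and the class of $j$. Thus $A$ is an interval with $|A|\ge3$ and $\rho(A)=2$. Now (4) gives $\rho(A)+\kappa(A)\ge5$, a contradiction.

So $S=\emptyset$. The classes of size two are exactly the pairs $\{j,j+1\}$ with $j\in I$. In particular, $1\leq|I|\le(n-1)/2$.

**Step 4: an upper bound on the number of bases.** Let $\beta$ be the number of bases, and let $\mathcal Z$ be the locus of $t$. The varieties $\Phi^i\mathcal Z$, for $0\le i<n$, carry the shifted matroids. They are distinct, because $n$ is prime and so the shifts of $I$ are distinct.

We claim that a four-element set $R$ is a basis for at most two of them. Fix algebraically independent points $\tau_j\in\mathbb P(V_j)$ for $j\notin R$, and put
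$$E'=\{y\in E:y_j\in\tau_j\text{ for all }j\notin R\}.$$
Imposing generic conditions at the four remaining sites leaves no nonzero vector, because $\dim E(T)\le|T|$ for every support $T$. Hence $\dim E'=4$.

Consider the lines of $\mathbb P(E')$ whose projections to $V_j$ have rank at most one for all $j\in R$. They form a linear section of the Klein quadric. Each $\Phi^i\mathcal Z$ with basis $R$ has a generic point extending $\tau$. This point gives a line of the section, and the line determines the point.

A linear section of a quadric with at least three points has no isolated point. So if the claim failed, one of these lines would move in a curve and sweep out an irreducible surface. The generic point of this surface has full support, so it lies in $\mathcal D$ and determines $\tau$. Its transcendence degree is $(n-4)+2$, which exceeds $\dim\mathcal D$.

This proves the claim. Hence $n\beta\le2\binom n4$, that is,
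$$\beta\le\tfrac12\tbinom{n-1}3.\tag{9}$$

**Step 5: a lower bound.** Since $n$ is odd, some class is a single site $e$. The number of triples $T$ that avoid $e$ and meet three classes is $\binom{n-1}3-|I|(n-3)$. We assign a basis to each such triple.

If $T\cup\{e\}$ is a basis, assign it to $T$. Otherwise $T\cup\{e\}$ is a circuit, and we assign any basis containing $T$. In the second case, $T$ is recovered from the fundamental circuit of $e$ in that basis. So the assignment is injective, and
$$\beta\ge\tbinom{n-1}3-|I|(n-3).$$

Together with (9), this gives
$$\frac{(n-1)(n-2)}{12}\le|I|\le\frac{n-1}2 .$$
Hence $n=7$ and $|I|=3$.

Let $T$ be the interval formed by $e$ and an adjacent pair. Its indicator vector $1_T$ lies in $H_I$, so $B(1_T)$ has corank at least three. But its kernel is $E(T)\oplus E(T^c)$, which has dimension one by (3).

This contradiction shows that $w\le2$, and Theorem B follows from §4.2. ∎
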